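# The Adiabatic Invariance of the Level Number in Ergodic Quantum Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a quantum particle whose Hamiltonian, or whose container, is changed at a slow rate $\varepsilon$. We assume that the frozen classical motion is ergodic for almost every value of the parameter. We prove that almost all highly excited eigenstates keep their level number, up to a relative error that vanishes as $\varepsilon$ and Planck's constant $h$ tend to zero. No relation between $h$ and $\varepsilon$ is imposed, and no assumption is made about gaps or level crossings. The adiabatic and semiclassical limits therefore commute for these systems. Hard walls with corners are allowed, so the result covers deforming stadia and triangles.

We also treat the case in which the slow parameter is a heavy quantum coordinate. This gives a quantum version of Anosov's averaging theorem, and a Born–Oppenheimer approximation for a spectrum whose spacing tends to zero.

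## 1 Introduction

What does a quantum system remember after it has been slowly deformed? For a fixed, isolated level, the answer is the level number. At high energy the levels are so close together that a deformation which is slow by every classical standard causes transitions between a great many of them. One then expects classical mechanics to take over, but the usual semiclassical approximations break down long before a slow deformation is finished. This paper shows that ergodicity is enough to bridge the two descriptions.

Section 1.1 describes the problem and earlier work, and Section 1.2 gives the physical picture. The theorems are stated in Section 2. Section 3 collects the lemmas, Section 4 contains the proofs, and Section 5 gives applications. One classical lemma is deferred to Section 6.

### 1.1 The slowly deformed cavity

Put a particle in the $n$th Dirichlet eigenstate of a cavity $\Omega_0\subset\mathbb R^d$, and deform the cavity into $\Omega_1$ during a time $T$. Let $w_{nm}$ be the probability of then finding the particle in the $m$th eigenstate of $\Omega_1$. We prove that, if the billiard in almost every intermediate cavity is ergodic, then for each $\delta>0$,
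$$
\frac1N\sum_{n\le N}\ \sum_{|m-n|>\delta N} w_{nm}\longrightarrow 0
\qquad\text{as } N\to\infty,\quad TN^{1/d}\to\infty. \tag{1}
$$
The condition on $T$ says only that the deformation lasts for many classical crossing times. In particular, the convergence is uniform over all $T\ge1$.

The expectation behind (1) goes back to Hertz [15] and to Ehrenfest's adiabatic hypothesis [13]. In classical mechanics, Anosov [3] and Kasuga [17] proved that the phase volume enclosed by an ergodic energy surface is an adiabatic invariant for most initial conditions. By Weyl's law, this volume is the classical counterpart of the level number.

In quantum mechanics, rigorous results have been available at the two ends of the range of rates.

- The adiabatic theorems of Born and Fock [6] and Kato [18], and the gapless theorem of Avron and Elgart [4], let $\varepsilon\to0$ with $h$ fixed. They give no uniformity as the levels merge. The usual Born–Oppenheimer theory [26] likewise starts from an isolated band.
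- Egorov's theorem lets $h\to0$ with $\varepsilon$ fixed. For chaotic systems its known extensions reach only times of order $\log(1/h)$ [8].

Kuksin and Neishtadt [20, §6] discuss the contrast between these two orders of limits. Berry [5] showed with a double well that they can give different answers.

The range in between has been studied in the physics literature, notably by Wilkinson [27] and Cohen [10]. Cohen identifies several regimes of velocity, including one in which neither perturbation theory nor semiclassical reasoning applies. The related correspondence between quantum and classical transition probabilities was examined for one degree of freedom in [16]. We know of no earlier theorem for ergodic systems that covers the intermediate range. Our results cover the whole range, at leading order.

Several ingredients of the proof come from elsewhere. Passing to a weak limit and identifying it by ergodicity follows the classical theory, and weak convergence methods for quantum adiabatic theorems were developed by Bornemann [7]. Bounded phase space densities are obtained from operator bounds as in [21, 1]. Semiclassical measures averaged over long times appear in [22, 2], and tangential test operators at a wall appear in [14]. As in Wright's classical averaging theorem for systems with collisions [28], we discard the null set of singular trajectories and ask for no hyperbolicity.

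### 1.2 Physical motivation for the results

Let $e_s(x,\xi)$ be the classical Hamiltonian, where $s=\varepsilon t$ is the slow time, and set
$$
J(s,E)=\operatorname{vol}\{e_s\le E\}.
$$
Along a trajectory, $dE/ds=\partial_s e_s$. If the trajectory explores its energy surface before $s$ changes appreciably, the right side can be replaced by its microcanonical average $\langle\partial_s e_s\rangle$. Since
$$
\partial_sJ=-\langle\partial_se_s\rangle\,\partial_EJ,
$$
the quantity $J(s,E(s))$ is then constant. The level with energy $E$ has number approximately $J/(2\pi h)^d$, which suggests (1).

This argument cannot be transferred by following wave packets, because they lose their shape too early. We use two exact properties of the quantum evolution instead. First, the bound $0\le\gamma\le1$ on a density operator is preserved. This replaces Liouville's theorem. Second, functions of the instantaneous Hamiltonian commute with it. Their expectations therefore change at a rate of order $\varepsilon$, with no additional error of order $h$ that could accumulate over the time $1/\varepsilon$.

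## 2 Statement of results

### 2.1 Description of the model

Let $X$ be a closed manifold of dimension $d$ with a smooth positive density $dx$. The fast coordinate $x$ ranges over a nonempty open set $M\subset X$ whose boundary has measure zero. The case $M=X$ is allowed. A boundary point is *regular* if $M=\{x_d>0\}$ in some smooth chart around it.

We also allow a slow coordinate $y\in Y=\mathbb T^k$, with momentum $\eta$. For an externally driven system, take $k=0$ and delete $y$ and $\eta$ throughout.

The fast and total Hamiltonians are
$$
e_{s,y}(x,\xi)=|\xi|_{s,y}^2+V_{s,y}(x),\qquad p=|\eta|^2+e_{s,y}(x,\xi),\qquad 0\le s\le1.
$$
The Riemannian metrics $|\cdot|_{s,y}$ and the potentials are smooth on $[0,1]\times Y\times X$. Adding a constant to $V$ changes only phases, so we assume $V\ge2$. The phase space is $Z=T^*Y\times T^*M$, with Liouville measure.

The quantum Hamiltonian $H_s$ is the self-adjoint operator on $L^2(Y\times M)$ defined by the form
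$$
q_s(u)=\int\Big(|h\varepsilon\nabla_yu|^2+|h\,d_xu|^2_{s,y}+V_{s,y}|u|^2\Big)\,dy\,dx+r_s(u),
\qquad u\in H^1_0(Y\times M). \tag{2}
$$
Here $r_s$ is a *negligible term*. This means that it is the integral of a Hermitian form in $(u,\,h\varepsilon\nabla_yu,\,h\,d_xu)$ whose coefficients are smooth on $[0,1]\times Y\times X$ and tend to zero in $C^1$ as $(h,\varepsilon)\to(0,0)$. Such terms arise when a moving wall is straightened.

In the slow time, the Schrödinger equation is
$$
ih\varepsilon\,\partial_su=H_su .
$$
We denote its propagator from time $0$ to time $s$ by $U_s$. **All limits below are taken as $(h,\varepsilon)\to(0,0)$, in an arbitrary manner.**

### 2.2 The averaged equation

For fixed $(s,y)$, the *frozen flow* follows Hamilton's equations for $e_{s,y}$ in $T^*M$. When a trajectory reaches a regular boundary point transversally, it is reflected so as to keep its position, its tangential momentum and its energy.

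Let
$$
J(s,y,E)=\operatorname{vol}\{(x,\xi)\in T^*M: e_{s,y}\le E\}.
$$
This function is continuous, and strictly increasing in $E$ where it is positive. Let $\mathcal E(s,y,\cdot)$ be its inverse. The *action* is the function
$$
I=I_s(y,x,\xi)=J\big(s,y,e_{s,y}(x,\xi)\big).
$$

**Main Assumption.** *There is an open interval $\mathcal I\subset(0,\infty)$ with the following properties.*

1. *$\mathcal E$ is smooth on $[0,1]\times Y\times\mathcal I$, and $\partial_I\mathcal E>0$ there.*
2. *For almost every $(s,y,I)\in[0,1]\times Y\times\mathcal I$, the frozen flow on $\{e_{s,y}=\mathcal E(s,y,I)\}$ is defined almost everywhere for all times, with finitely many reflections in finite time, and is ergodic for Liouville measure.*

Condition 1 is automatic at energies above $\max V$. For billiards and geodesic flows it holds with $\mathcal I=(0,\infty)$.

The averaged equation is
$$
\frac{dy}{ds}=2\eta,\qquad \frac{d\eta}{ds}=-\partial_y\mathcal E(s,y,I),\qquad \frac{dI}{ds}=0. \tag{3}
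$$
We write $\Phi_s$ for its solution map from time $0$ to time $s$.

### 2.3 The main results

First let $k=0$. Let $P_s$ be an operator of the form (2), possibly with a negligible term different from that of $H_s$. Choose orthonormal eigenfunctions $\phi^s_1,\phi^s_2,\dots$ of $P_s$, in order of increasing eigenvalue, and set
$$
w_{nm}=|\langle U_1\phi_n^0,\phi_m^1\rangle|^2,\qquad \nu_n=(2\pi h)^dn .
$$

**Theorem 2.1 (Invariance of the level number).** *Suppose that $k=0$ and the Main Assumption holds.*

*(a) If $\nu_N\to I_*\in\mathcal I$, then*
$$
\frac1N\sum_{n\le N}\sum_{m>N}w_{nm}\to0 .
$$

*(b) For every compact $K\subset\mathcal I$ and every $\delta>0$,*
$$
(2\pi h)^d\sum_{\nu_n\in K}\ \sum_{|\nu_m-\nu_n|>\delta}w_{nm}\to0 .
$$

Now let $k\ge0$. Write $\operatorname{Op}(c)$ for the quantization of a compactly supported smooth symbol $c$, with parameter $h\varepsilon$ in $y$ and parameter $h$ in $x$. The normalized trace is
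$$
\tau(A)=(2\pi h)^{d+k}\varepsilon^k\operatorname{tr}A .
$$

A family of operators $\gamma$ is *admissible* if $0\le\gamma\le1$ and $\tau(H_0^{1/2}\gamma H_0^{1/2})$ is bounded. It has *limit density* $\rho$ if
$$
\tau(\operatorname{Op}(c)\gamma)\to\int\rho c\qquad\text{for all }c\in C_c^\infty(Z).
$$
We will see that limit densities exist along subsequences.

**Theorem 2.2 (Averaging).** *Suppose the Main Assumption holds. Let $\gamma$ be admissible with limit density $\rho^0$, and let $\rho^1$ be any subsequential limit density of $U_1\gamma U_1^*$. Then for every $f\in C_c(T^*Y\times\mathcal I)$,*
$$
\int_Z\rho^1\,f(y,\eta,I_1)=\int_Z\rho^0\,(f\circ\Phi_1)(y,\eta,I_0).
$$

*Remark 2.1.* Theorem 2.1(a) says that an ideal Fermi gas of $N$ particles, started in its ground state, ends with only $o(N)$ particles above the Fermi level.

*Remark 2.2.* Like Anosov's theorem, these are statements about most initial states. We make no claim about an exceptional set of levels of density zero, and we obtain no rate of convergence. In particular, we do not address the diffusive corrections studied in [27, 10].

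## 3 Preparatory material

### 3.1 Two classical lemmas

**Lemma 3.1.** *Let $a$ be one of the parameters $s,y_1,\dots,y_k$. If $G$ is bounded and measurable with compact support in $\mathcal I$, then for each $(s,y)$,*
$$
\int_{T^*M}G(I)\,\partial_aI\,dx\,d\xi=0 .
$$

*Proof.* The function $I$ sends Liouville measure to Lebesgue measure on $(0,\infty)$. For $G\in C_c^\infty(\mathcal I)$, put $K(I)=-\int_I^\infty G$. Then
$$
\int K(I)\,dx\,d\xi=\int_0^\infty K,
$$
which is independent of $a$. Differentiating in $a$ gives the claim for smooth $G$. Bounded convergence gives the general case. ∎

We use only charts on $X$ in which $dx$ is Lebesgue measure. This can be arranged by replacing $x_d$ with the integral of the density in the $x_d$ direction, which preserves the half space $\{x_d>0\}$. An *interior chart* is contained in $M$. In a *boundary chart*, $M=\{x_d>0\}$, and we write $\xi'=(\xi_1,\dots,\xi_{d-1})$.

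Our convention for the Poisson bracket is
$$
\{e,b\}_x=\partial_\xi e\cdot\partial_xb-\partial_xe\cdot\partial_\xi b ,
$$
and $\{\cdot,\cdot\}_y$ is defined in the same way.

**Lemma 3.2.** *Fix $(s,y)$ such that condition 2 of the Main Assumption holds for almost every $I\in\mathcal I$, and let $\rho\in L^\infty(T^*M)$. Suppose that*
$$
\int\rho\,\{e,b\}_x\,dx\,d\xi=0
$$
*for every compactly supported smooth function of the form $b(x,\xi)$ in an interior chart, or $b(x,\xi',e)$ in a boundary chart. Then on $\{I\in\mathcal I\}$, $\rho$ agrees almost everywhere with a function of $I$.*

The proof is in Section 6.

### 3.2 The propagator

Let $\mathcal H_0=L^2(Y\times M)$. Let $\mathcal H_+=H^1_0(Y\times M)$, with norm
$$
\|u\|_+^2=\|u\|^2+\|h\varepsilon\nabla_yu\|^2+\|h\,d_xu\|^2 ,
$$
and let $\mathcal H_-$ be its dual. From now on, $C$ denotes constants independent of $h$, $\varepsilon$ and $s$, and a dot denotes $\partial_s$.

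For small $h$ and $\varepsilon$ we have $H_s\ge1$, and
$$
C^{-1}\|u\|_+^2\le q_s(u)\le C\|u\|_+^2,\qquad |\dot q_s(u)|\le C\|u\|_+^2 .
$$
Hence $R_s=H_s^{-1}$ and $\dot R_s=-R_s\dot H_sR_s$ are uniformly bounded from $\mathcal H_-$ to $\mathcal H_+$.

We use Kisyński's theorem [19]. It states that a smooth family of coercive Hermitian forms with a common domain $\mathcal H_+$ has a unitary propagator, which restricts to an isomorphism of $\mathcal H_+$. For $u\in\mathcal H_+$, the solution $u_s=U_su$ lies in $C([0,1];\mathcal H_+)\cap C^1([0,1];\mathcal H_-)$.

Consequently, if $A_s:\mathcal H_-\to\mathcal H_+$ is $C^1$ in $s$, then
$$
\frac d{ds}\langle A_su_s,u_s\rangle=\Big\langle\Big(\dot A_s+\frac i{h\varepsilon}[H_s,A_s]\Big)u_s,u_s\Big\rangle . \tag{4}
$$
For $A_s=R_s$ the commutator vanishes, and $|\langle\dot R_su,u\rangle|\le C\langle R_su,u\rangle$. By Gronwall's inequality, $U_s$ and $U_s^{-1}$ are uniformly bounded on $\mathcal H_-$. By duality,
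$$
\|U_s\|_{\mathcal H_+\to\mathcal H_+}\le C . \tag{5}
$$
Thus $U_s\gamma U_s^*$ is admissible, uniformly in $s$, whenever $\gamma$ is.

### 3.3 Symbols

We need only the first properties of semiclassical quantization on $Y\times X$ [29, Chapters 4 and 14]. The presence of two parameters makes no difference, as one sees by rescaling $y$. For compactly supported smooth symbols, with errors in operator norm,
$$
\operatorname{Op}(c)\operatorname{Op}(c')=\operatorname{Op}(cc')+o(1),\qquad
\operatorname{Op}(c)^*=\operatorname{Op}(\bar c)+o(1).
$$
In addition,
$$
\|\operatorname{Op}(c)\|\le C\sup|c|+o(1),\qquad
\tau\big(\operatorname{Op}(c)\operatorname{Op}(c)^*\big)\to\int|c|^2 .
$$

If $c$ is supported in $Z$, we cut off $\operatorname{Op}(c)$ on both sides so that its kernel is compactly supported over $M$. This changes it by $O(h^\infty)$, and makes it uniformly bounded from $\mathcal H_0$ to $\mathcal H_+$.

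**Definition 3.1.** Let $i,j\in\{+,0,-\}$. A family $T_s:\mathcal H_i\to\mathcal H_j$ *has symbol* $t\in C^\infty([0,1]\times Z)$ if it is uniformly bounded and, for every $c\in C_c^\infty([0,1]\times Z)$,
$$
\sup_s\big\|T_s\operatorname{Op}(c_s)-\operatorname{Op}(t_sc_s)\big\|_{\mathcal H_0\to\mathcal H_j}\to0 .
$$

The definition tests an operator only in the interior, and it implies that symbols multiply under composition. The calculus shows that multiplication operators, the derivatives $-ih\varepsilon\partial_{y_j}$ and $-ih\partial_{x_j}$, and translations by $(h\varepsilon\theta,h\vartheta)$ have their usual symbols. Hence $H$ and $\dot H$, as maps from $\mathcal H_+$ to $\mathcal H_-$, have symbols $p$ and $\dot p$.

**Lemma 3.3.** *The family $R:\mathcal H_-\to\mathcal H_+$ has symbol $1/p$. For $F\in C_c^\infty(\mathbb R)$, the family $F(H):\mathcal H_0\to\mathcal H_0$ has symbol $F(p)$.*

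*Proof.* The first claim follows from
$$
R\operatorname{Op}(c)-\operatorname{Op}(c/p)=R\big(\operatorname{Op}(c)-H\operatorname{Op}(c/p)\big).
$$
For the second, approximate $F(E)$ uniformly on $[1,\infty)$ by polynomials in $1/E$. ∎

The following operators will detect the law of reflection. Work in an interior or a boundary chart, and let $\chi(y,x)$ be smooth and compactly supported in it. Define
$$
(Bu)(y,x)=\chi(y,x)\,u(y+h\varepsilon\theta,\ x+h\vartheta),\qquad
b=\chi\,e^{i(\theta\cdot\eta+\vartheta\cdot\xi)} . \tag{6}
$$
In a boundary chart we require $\vartheta_d=0$. We call $B$ a *fast test operator*. If instead $\chi$ depends only on $y$ and $\vartheta=0$, then no chart is needed, and we call $B$ a *slow test operator*.

**Lemma 3.4.** *A test operator $B$ has symbol $b$ on each of $\mathcal H_+$, $\mathcal H_0$ and $\mathcal H_-$. As maps from $\mathcal H_+$ to $\mathcal H_-$,*

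*(a) $\frac ih[H,B]$ has symbol $\{e,b\}_x$ if $B$ is a fast test operator;*

*(b) $\frac i{h\varepsilon}[H,B]$ has symbol $\{p,b\}_y$ if $B$ is a slow test operator.*

*Proof.* Write $B=\chi S$, where $S$ is the translation. Since $S$ is parallel to the wall, both $B$ and $B^*$ preserve $C_c^\infty(Y\times M)$ and are uniformly bounded on $\mathcal H_+$. This gives the first claim.

In a chart,
$$
H=\sum_{j,l}D_jG_{jl}D_l .
$$
Here $D_0=1$, and the other $D_j$ are the scaled derivatives. The coefficients $G_{jl}$ converge in $C^1$ to the coefficients $G^0_{jl}$ of the polynomial $p$. We have
$$
[H,B]=\sum_{j,l}\Big([D_j,B]\,G_{jl}D_l+D_j[G_{jl},B]\,D_l+D_jG_{jl}[D_l,B]\Big). \tag{7}
$$
The individual commutators are $[D_0,B]=0$ and
$$
[D_j,B]=(D_j\chi)S\quad(j\ge1),\qquad
[G_{jl},B]=\chi\cdot\big(G_{jl}-G_{jl}(y+h\varepsilon\theta,x+h\vartheta)\big)S .
$$
Each of them is a function multiplied by $S$.

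For (a), divide by $h$. These functions then converge uniformly to $-i\partial_{x_j}\chi$ for the $x$ derivatives, to $0$ for the $y$ derivatives, and to $-\chi\,\vartheta\cdot\partial_xG^0_{jl}$ for the coefficients. Every term of (7) has at most one derivative on each side of such a factor. So $\frac ih[H,B]$ is uniformly bounded from $\mathcal H_+$ to $\mathcal H_-$, and its symbol is
$$
\big(\partial_\xi e\cdot\partial_x\chi-i\chi\,\vartheta\cdot\partial_xe\big)\,e^{i(\theta\cdot\eta+\vartheta\cdot\xi)}=\{e,b\}_x .
$$

For (b), $B$ commutes with the $x$ derivatives and with a partition of unity on $X$. The remaining commutators in (7) are $O(h\varepsilon)$. Dividing by $h\varepsilon$, the same computation gives the symbol $\{p,b\}_y$. ∎

### 3.4 Limit densities

**Lemma 3.5.** *Let $\gamma_s=U_s\gamma U_s^*$, with $\gamma$ admissible. Along a subsequence, there is an integrable function $0\le\rho\le1$ on $[0,1]\times Z$ such that*
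$$
\int_0^1\tau(T_s\gamma_s)\,ds\to\int_0^1\!\!\int_Z\rho\,t \tag{8}
$$
*for every family $T_s$ on $\mathcal H_0$ with a bounded symbol $t$. The same statement holds at any one fixed time, without the integration in $s$.*

*Proof.* Extend functions by zero, so that $\gamma_s$ acts on $L^2(Y\times X)$. Since $\tau(\gamma_s)\le C$, a diagonal argument gives a subsequence along which $\int\tau(\operatorname{Op}(c_s)\gamma_s)\,ds$ converges for all test symbols $c$. The limit is given by a measure $\mu$ on $[0,1]\times T^*Y\times T^*X$.

The inequality $0\le\gamma_s\le1$ implies
$$
0\le\int|c|^2\,d\mu=\lim\int_0^1\tau\big(\operatorname{Op}(c_s)^*\gamma_s\operatorname{Op}(c_s)\big)\,ds\le\int|c|^2 .
$$
Thus $\mu$ has a density $0\le\rho\le1$. It vanishes over the complement of $\overline M$. Since $\partial M$ has measure zero, $\mu$ is carried by $[0,1]\times Z$.

No mass escapes to large momenta. To see this, let $\Delta_X$ be the Laplacian of a metric with volume $dx$. Take $\psi\in C_c^\infty(\mathbb R)$ with $0\le\psi\le1$ and $\psi=1$ on $[0,1]$, and put
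$$
Q_L=\psi(-h^2\varepsilon^2\Delta_y/L)\,\psi(-h^2\Delta_X/L).
$$
Up to $o(1)$ in norm, this is the quantization of a compactly supported symbol. Admissibility and (5) give $\tau((1-Q_L)\gamma_s)\le C/L$. Hence $\int\rho=\lim\tau(\gamma)$.

It follows that, for $c\in C_c^\infty([0,1]\times Z)$ with $0\le c\le1$,
$$
\int_0^1\tau\big((1-\operatorname{Op}(c_s))\,\gamma_s\,(1-\operatorname{Op}(c_s))^*\big)\,ds\to\int\rho\,(1-c)^2 .
$$
The right side is as small as we please for a suitable $c$. By the Cauchy–Schwarz inequality for traces, replacing $T_s$ by $T_s\operatorname{Op}(c_s)$ changes the left side of (8) by an arbitrarily small amount. For the latter operator, the limit is $\int\rho tc$ by Definition 3.1. Letting $c\uparrow1$ proves (8).

The argument at a fixed time is identical. ∎

## 4 Proof of the main results

Let $\gamma$ be admissible. It suffices to work along a subsequence of an arbitrary sequence $(h,\varepsilon)\to(0,0)$. By Lemma 3.5, we may assume that there are limit densities $\rho^0$ and $\rho^1$ at times $0$ and $1$, and a limit density $\rho$ on $[0,1]\times Z$.

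**Step 1: An exact equation for the test operators.**

Let $B$ be a test operator, let $\varphi\in C^\infty[0,1]$, and let $j\ge1$. Set
$$
A_s=\varphi(s)\,R_s^{\,j}BR_s .
$$
Then $[H,A]=\varphi R^j[H,B]R$. Write $\gamma$ as a sum of rank one operators, apply (4) to each, and integrate. This gives
$$
\tau(A_1\gamma_1)-\tau(A_0\gamma_0)
=\int_0^1\tau(\dot A_s\gamma_s)\,ds
+\int_0^1\varphi\,\tau\Big(R^j\,\frac i{h\varepsilon}[H,B]\,R\,\gamma_s\Big)\,ds . \tag{9}
$$
The families $A$ and $\dot A$ are uniformly bounded on $\mathcal H_0$. By Lemmas 3.3 and 3.4, they have the bounded symbols
$$
a=\varphi\,p^{-j-1}b\qquad\text{and}\qquad\partial_sa .
$$

**Step 2: Invariance under the frozen flow.**

Let $B$ be a fast test operator, and multiply (9) by $\varepsilon$. The left side and the first integral tend to zero. Lemmas 3.4(a) and 3.5 then give
$$
\int_0^1\!\!\int_Z\rho\,\varphi(s)\,F(p)\,\{e,b\}_x=0 \tag{10}
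$$
for $F(E)=E^{-j-1}$, $j\ge1$.

Any $F\in C_c^\infty(\mathbb R)$ can be written on $[1,\infty)$ as
$$
F(E)=E^{-2}G(1/E),\qquad G\in C^\infty[0,1]. \tag{11}
$$
Approximate $G$ by polynomials. Since $p^{-1}\{e,b\}_x$ is bounded and $\rho$ is integrable, (10) holds for this $F$.

Now $F(p)\{e,b\}_x=\{e,F(p)b\}_x$. Superposing the exponentials in (6) by Fourier inversion, we obtain
$$
\int_0^1\!\!\int_Z\rho\,\{e,\beta\}_x=0
$$
for every compactly supported smooth function $\beta(s,y,\eta,x,\xi',p)$ in a boundary chart. In an interior chart we obtain the same identity with $\xi$ in place of $\xi'$.

Because $p=|\eta|^2+e$, we may use $e$ rather than $p$ as the last argument. Take $\beta$ to be a function of $(s,y,\eta)$ times a function of the other arguments, and let the second factor range over a countable $C^1$-dense family in each of countably many charts. We find that $\rho(s,y,\eta,\cdot)$ satisfies the hypothesis of Lemma 3.2 for almost every $(s,y,\eta)$. Therefore
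$$
\text{on }\{I\in\mathcal I\},\quad\rho\text{ depends only on }(s,y,\eta,I). \tag{12}
$$

**Step 3: The evolution of slow observables.**

Now let $B$ be a slow test operator. By Lemma 3.4(b), every term of (9) has a limit. Since $\{p,p\}_y=0$, the limiting identity is
$$
\int_Z\rho^1\beta_1-\int_Z\rho^0\beta_0
=\int_0^1\!\!\int_Z\rho\,\big(\partial_s\beta+\{p,\beta\}_y\big) \tag{13}
$$
with $\beta=\varphi(s)\,p^{-j-1}b$. In this formula $\beta$ is differentiated as a function on $[0,1]\times Z$.

The functions $p^{-1}\dot p$ and $p^{-1}\{p,b\}_y$ are bounded. So approximating $G$ in (11) by polynomials in $C^1[0,1]$ extends (13) to $\beta=\varphi F(p)b$. Fourier inversion then extends it to every compactly supported smooth function $\beta(s,y,\eta,p)$.

**Step 4: Averaging, and the proof of Theorem 2.2.**

It is enough to treat $f\in C_c^\infty(T^*Y\times\mathcal I)$. Put $f_s=f\circ\Phi_1\circ\Phi_s^{-1}$, so that
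$$
\partial_sf_s+2\eta\cdot\partial_yf_s-\partial_y\mathcal E\cdot\partial_\eta f_s=0 .
$$
Because $I=J(s,y,p-|\eta|^2)$, the function $\beta=f_s(y,\eta,I)$ is allowed in (13).

Differentiating the identity $e=\mathcal E(s,y,I)$ gives
$$
\partial_ye=\partial_y\mathcal E+\partial_I\mathcal E\,\partial_yI .
$$
Combining the last two displays, we get
$$
\partial_s\beta+\{p,\beta\}_y
=\partial_If_s\,\partial_sI+\big(2\eta\,\partial_If_s-\partial_I\mathcal E\,\partial_\eta f_s\big)\cdot\partial_yI .
$$
The coefficients of $\partial_sI$ and $\partial_yI$ depend only on $(s,y,\eta,I)$, and they have compact support in $I\in\mathcal I$. By (12) and Lemma 3.1, the integral of this expression against $\rho$ over $T^*M$ vanishes for almost every $(s,y,\eta)$.

Thus the right side of (13) is zero. This proves Theorem 2.2. ∎

**Step 5: Counting levels, and the proof of Theorem 2.1.**

Let $k=0$, and let $\Pi_s$ be the projection onto $\phi_1^s,\dots,\phi_N^s$.

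Weyl's law states that $(2\pi h)^d$ times the number of eigenvalues of $P_s$ below $E$ tends to $J(s,E)$. It holds for our $M$ by monotonicity from the case of smooth domains, since $\partial M$ has measure zero. The negligible term changes eigenvalues only by a factor $1+o(1)$. Hence the $N$th eigenvalue of $P_s$ tends to $E_s=\mathcal E(s,I_*)$.

In particular, $\gamma=\Pi_0$ is admissible. Lemma 3.5 with $T=1$ gives
$$
\int\rho^0=\int\rho^1=I_* .
$$
If $F\in C_c^\infty(E_0,\infty)$, then $F(P_0)\Pi_0=0$ for small $h$ and $\varepsilon$. By Lemma 3.3, applied to $P_0$, the density $\rho^0$ vanishes on $\{I_0>I_*\}$.

Choose $\delta>0$ with $[I_*,I_*+\delta]\subset\mathcal I$. Let $0\le f\le1$ be smooth, equal to $1$ on $[0,I_*]$ and equal to $0$ on $[I_*+\delta,\infty)$. We may use $\beta=f(I)$ in (13). The right side is $\iint\rho f'(I)\,\partial_sI$, which vanishes by (12) and Lemma 3.1. Therefore
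$$
\int\rho^1f(I_1)=\int\rho^0f(I_0)=I_*=\int\rho^1 .
$$
Since $\delta$ is arbitrary, $\rho^1$ vanishes almost everywhere on $\{e_1\ge E_1\}$.

Finally, let $F\in C_c^\infty(-\infty,E_1)$ with $0\le F\le1$. Then $\Pi_1\ge F(P_1)$ for small $h$ and $\varepsilon$, and so
$$
\liminf\tau(\Pi_1\gamma_1)\ge\int\rho^1F(e_1).
$$
The right side can be made arbitrarily close to $I_*$. Since $\tau(\gamma_1)\to I_*$, we conclude that
$$
(2\pi h)^d\sum_{n\le N}\sum_{m>N}w_{nm}=\tau\big((1-\Pi_1)\gamma_1\big)\to0 .
$$
This is (a).

The matrix $w_{nm}$ is doubly stochastic, so
$$
\sum_{n>N}\sum_{m\le N}w_{nm}=\sum_{n\le N}\sum_{m>N}w_{nm}.
$$
For (b), decrease $\delta$ until the closed $\delta$-neighborhood of $K$ lies in $\mathcal I$. Choose a finite $\delta/3$-dense subset of this neighborhood. For every pair $(n,m)$ in the sum in (b), some point $I_*$ of this subset lies between $\nu_n$ and $\nu_m$. Applying (a) with $N=\lfloor I_*/(2\pi h)^d\rfloor$ for each of these finitely many points proves (b). ∎

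## 5 Applications

### 5.1 Cavities with moving walls

Let $\Omega\subset\mathbb R^d$ be a bounded open set whose boundary has measure zero. Let $\Psi_s$ be a smooth family of diffeomorphisms of $\mathbb R^d$, and put $\Omega_s=\Psi_s(\Omega)$.

Consider the equation $i\partial_t\psi=-\Delta\psi$ in $\Omega_{t/T}$, with Dirichlet conditions. As usual (see [11]), it is interpreted by pulling it back to $\Omega$. Set
$$
j_s=|\det D\Psi_s|,\qquad W_s=(D\Psi_s)^{-1}\partial_s\Psi_s,\qquad u=j_s^{1/2}\,\psi\circ\Psi_s .
$$
The equation becomes
$$
i\partial_tu=L_su+\frac iT\Big(W_s\cdot\nabla+\tfrac12\operatorname{div}W_s\Big)u,\qquad s=t/T. \tag{14}
$$
Here $L_s$ is unitarily equivalent to the Dirichlet Laplacian of $\Omega_s$. Its form is $\int|du-\frac12u\,d\log j_s|_s^2\,dx$, where $|\cdot|_s$ is the pullback of the Euclidean metric.

**Corollary 5.1.** *If the billiard flow in $\Omega_s$ is defined almost everywhere and is ergodic for almost every $s$, then (1) holds.*

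*Proof.* Place $\Omega$ in a large torus $X$, modifying the coefficients away from $\overline\Omega$. Define $h$ by $(2\pi h)^dN=1$, and set $\varepsilon=h/T$. The limit in (1) is then exactly $(h,\varepsilon)\to(0,0)$.

Multiplying (14) by $h^2$ and adding the constant potential $2$ gives an equation of the type in Section 2.1. The term containing $W_s$ is negligible because it carries a factor $\varepsilon$. The terms containing $d\log j_s$ are negligible because they carry a factor $h$.

Apply Theorem 2.1(b) with $P_s=h^2L_s+2$ and $K=[\kappa,1]$. The levels $n<\kappa N$ contribute at most $\kappa$ to (1), and $\kappa>0$ is arbitrary. ∎

The corollary applies to a stadium whose length and size vary [9], and to deformations of dispersing tables [25]. It also applies to triangles. The billiard flow in every nondegenerate triangle with an angle irrational relative to $\pi$ is ergodic [24]. So (1) holds for every real analytic path of triangles along which some angle is not constant.

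### 5.2 A correspondence principle that is uniform in the duration

Let $M=X$, $k=0$ and $r_s=0$, and take $P_s=H_s$. Let $\varphi^\varepsilon$ be the classical evolution under the Hamiltonian $e_{\varepsilon t}$, from $t=0$ to $t=1/\varepsilon$.

**Corollary 5.2.** *Suppose that the Main Assumption holds, and that $\mathcal E(s,I)$ is a regular value of $e_s$ for all $s$ and all $I\in\mathcal I$. Then for $f,g\in C_c^\infty(\mathcal I)$,*
$$
\lim_{h\to0}\ \sup_{0<\varepsilon\le1}\ \Big|(2\pi h)^d\sum_{n,m}f(\nu_n)\,g(\nu_m)\,w_{nm}-\int_{T^*X}f(I_0)\,g(I_1\circ\varphi^\varepsilon)\Big|=0 .
$$

*Proof.* It suffices to consider sequences with $h\to0$ and $\varepsilon\to\varepsilon_*\in[0,1]$.

Suppose $\varepsilon_*=0$. The first term tends to $\int fg\,dI$ by Theorem 2.1(b). The second has the same limit by the theorem of Anosov and Kasuga, which says that $I_1\circ\varphi^\varepsilon-I_0\to0$ in measure on $\{I_0\in\operatorname{supp}f\}$.

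Suppose $\varepsilon_*>0$. By Weyl's law, the first term equals
$$
\tau\Big(U_1\,f\big(J(0,H_0)\big)\,U_1^*\,g\big(J(1,H_1)\big)\Big)+o(1).
$$
The physical time $1/\varepsilon$ is now bounded, so the claim follows from Egorov's theorem [29, Chapters 11 and 15]. ∎

For example, the corollary holds for every smooth path of negatively curved metrics.

### 5.3 A cavity coupled to a heavy quantum coordinate

Let $\Omega_y=\Psi_y(\Omega)$ depend smoothly on $y\in\mathbb T^k$, and suppose that its billiard flow is ergodic for almost every $y$. Consider
$$
-h^2\varepsilon^2\Delta_y-h^2\Delta_x+V(y)\qquad\text{on }\{(y,x):x\in\Omega_y\},
$$
with Dirichlet conditions. The mass of $y$ is $\varepsilon^{-2}$ times that of $x$.

The substitution of Section 5.1 puts this operator in the form (2), since each $h\varepsilon\partial_{y_j}$ acquires only terms with a factor $\varepsilon$. Theorem 2.2 shows that, on the time scale $1/\varepsilon$, the heavy coordinate moves according to the Hamiltonian
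$$
|\eta|^2+V(y)+\Big(\frac{I}{b_d\,|\Omega_y|}\Big)^{2/d},
$$
where $b_d$ is the volume of the unit ball and $I$ is constant.

This is the Born–Oppenheimer Hamiltonian of level $n\approx I/(2\pi h)^d$, with the eigenvalue replaced by its Weyl asymptotics. It has the same form as the classical effective Hamiltonian of Neishtadt and Sinai [23]. The mass ratio need not be related in any way to the level spacing.

### 5.4 The role of ergodicity

The ergodicity assumption cannot simply be dropped. On $\mathbb T^2$, take
$$
e_s=a(s)\xi_1^2+a(s)^{-1}\xi_2^2+2,\qquad a>0,\quad a(0)\ne a(1).
$$
Every Fourier mode is an eigenfunction for all $s$, and so it is preserved up to a phase at every rate $\varepsilon$. The first $N$ modes fill different ellipses of equal area at $s=0$ and $s=1$. The expression in Theorem 2.1(a) tends to the fraction of the first ellipse that lies outside the second, and this is positive.

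## 6 Appendix to Section 3.1

*Proof of Lemma 3.2.* Near an interior point where the Hamiltonian vector field does not vanish, choose a flow box with coordinates $(\zeta,t)$ in which Liouville measure is $d\zeta\,dt$. The hypothesis says that $\partial_t\rho=0$ in the sense of distributions. So $\rho$ agrees almost everywhere in the box with a function of $\zeta$.

Next consider a transversal reflection at a regular boundary point. Nearby reflections are parametrized by $\zeta=(x',\xi',e)$. The incoming trajectories form a box with $-t_0<t<0$, and the outgoing ones form a box with $0<t<t_0$, where $t=0$ at the wall.

In both boxes Liouville measure is $d\zeta\,dt$. Indeed, at the wall,
$$
dx_d=|\partial_{\xi_d}e|\,dt,\qquad d\xi_d=\frac{de}{|\partial_{\xi_d}e|}.
$$
By the first paragraph, $\rho$ equals a function $\rho^-(\zeta)$ in the incoming box and a function $\rho^+(\zeta)$ in the outgoing box.

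Take $b=\chi(x_d)\,b_0(x',\xi',e)$, where $\chi(0)=1$ and both factors have small support. Given $(x,\xi',e)$, there are only two possible values of $\xi_d$. Hence the part of the support of $b$ that lies over $M$ is contained in the two boxes. There $\{e,b\}_x=\partial_tb$, and so
$$
0=\int\rho\,\{e,b\}_x=\int\big(\rho^-(\zeta)-\rho^+(\zeta)\big)\,b_0(\zeta)\,d\zeta .
$$
Since $b_0$ is arbitrary, $\rho^-=\rho^+$ almost everywhere.

Countably many interior and boundary boxes cover every trajectory that is not a fixed point and has only transversal, regular reflections. In each box, the exceptional values of $\zeta$ form a null set, and the trajectories through them also form a null set. Hence $\rho$ is essentially constant along almost every trajectory in $\{I\in\mathcal I\}$. By ergodicity, it is constant almost everywhere on almost every energy surface in this region. ∎
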